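# Tight Asymptotic Guarantees for Adaptive Policies in the Multi-Unit Prophet Secretary Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $k$-unit prophet secretary problem, independent values with known distributions are revealed in random order, and up to $k$ of them may be accepted online. Arnosti and Ma (2023) showed that a static threshold earns a fraction $\gamma_k=1-e^{-k}k^k/k!\approx 1-0.399/\sqrt k$ of the offline optimum. To our knowledge, this has remained the best guarantee for every $k>1$.

We show that the optimal guarantee over all online policies is $1-c^*/\sqrt k+O(k^{-2/3})$. Here $c^*$ is the value of an explicit Brownian control problem, and $0.153<c^*<0.190$. The upper bound uses IID values, so the same constant is optimal for the IID and free-order problems. We also improve on $\gamma_k$ for every $k\ge2$. Finally, we prove the conjecture of Arnosti and Ma that a static threshold calibrated to the Poisson stockout probability guarantees $\gamma_k$.

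## 1. Introduction

A decision-maker has $k$ identical items and faces $n$ applicants, one at a time. Applicant $i$ has a value $V_i\ge0$, and must be accepted or turned away on arrival. The objective is the expected total value of the accepted applicants.

**The Prophet Secretary problem.** The values are independent, with known distributions $\mathbf F=(F_1,\dots,F_n)$ of finite mean. The arrival order is uniformly random. A policy sees each applicant's identity and value, and may randomize. It is compared with a prophet, who collects the $k$ largest values.

**Static and adaptive thresholds.** Arnosti and Ma (2023) proved that one fixed threshold guarantees $\gamma_k$ times the prophet's value, and that no fixed threshold guarantees more. Their guarantee also holds against the LP relaxation, where it is optimal among all online policies. Any improvement must therefore use the fact that the prophet also suffers from fluctuations in demand.

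**Key questions and contributions.** How much is gained by letting the threshold respond to demand? Is there a gain for every $k$? We answer the first question to leading order in $k$: the optimal policy removes between 52% and 62% of the static threshold's loss. We answer the second affirmatively.

**Terminology and notation.** Let $\mathcal{ON}_k(\mathbf F)$ be the optimal online value and $\mathcal{PHT}_k(\mathbf F)$ the prophet's expected value. Let $\rho_k$ be the infimum of their ratio over all $n$ and $\mathbf F$. Write
$$\delta_k=1-\gamma_k,\qquad \mathsf{UT}_k(d)=\min(1,d/k),\qquad \mathsf{AR}_k(d)=\min\big(1,k/(d+1)\big).$$
For a Poisson variable with mean $k$, both $\mathsf{UT}_k$ and $\mathsf{AR}_k$ have expectation $\gamma_k$. Throughout, $Z$ is standard normal, with density $\varphi$ and distribution function $\Phi$. All constants in $O(\cdot)$ are absolute.

Let $B$ be a standard Brownian motion on $[0,1]$. Let $\mathcal U$ be the set of processes $u$, progressively measurable for the filtration of $B$, such that
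$$\int_0^1\mathbb E\,\phi(u_t)\,dt\le \mathbb E\,\phi(Z)\quad\text{for every convex }\phi:\mathbb R\to\mathbb R. \tag{1}$$
In particular, $\mathbb E\int u_t\,dt=0$ and $\mathbb E\int u_t^2\,dt\le1$. Define
$$c^*=\inf_{u\in\mathcal U}\mathbb E\Big(B_1-\int_0^1u_t\,dt\Big)^+=\frac12\inf_{u\in\mathcal U}\mathbb E\Big|B_1-\int_0^1u_t\,dt\Big|. \tag{2}$$

In units of $\sqrt k$, the process $B$ is the cumulative surprise in demand, and $u_t$ is the amount by which the threshold is tightened. The objective is the expected excess of demand over supply. Constraint (1) says that the threshold is no more dispersed than the prophet's own cutoff. A static threshold corresponds to $u=0$, whose objective is $1/\sqrt{2\pi}$.

### 1.1. An Upper Bound for Online Policies

**Theorem 1.** *For every $k$ there is an instance with IID values in $[0,1]$ on which*
$$\mathcal{PHT}_k(\mathbf F)-\mathcal{ON}_k(\mathbf F)\ge c^*\sqrt k-O(k^{1/3}).$$
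*Since $\mathcal{PHT}_k(\mathbf F)\le k$, it follows that $\rho_k\le1-c^*/\sqrt k+O(k^{-2/3})$.*

The instance is built from the dual of (2). The dual solution is a martingale of shadow prices, and the law of that martingale determines the value distribution.

### 1.2. A Matching Lower Bound

**Theorem 2.** *On every instance, there is an online policy whose value is at least $1-c^*/\sqrt k-O(k^{-2/3})$ times the prophet's value. Hence*
$$\rho_k=1-\frac{c^*}{\sqrt k}+O(k^{-2/3}).$$

The policy uses $\lceil k^{1/3}\rceil$ successive thresholds, each common to all applicants. We do not have a closed form for $c^*$, but it lies in a short interval.

**Proposition 1.** $0.153<c^*<0.474/\sqrt{2\pi}<0.190$.

Thus $(1-\rho_k)/(1-\gamma_k)$ converges to a limit between $0.38$ and $0.474$.

### 1.3. An Improvement for Every Supply

Theorem 2 says nothing about small $k$. A separate argument covers the whole range.

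**Theorem 3.** *For every $k\ge2$, we have $1-\rho_k\le0.98\,(1-\gamma_k)$. Moreover, $\rho_2\ge0.737$, $\rho_3\ge0.784$, $\rho_4\ge0.813$ and $\rho_5\ge0.832$.*

For comparison, $\gamma_2,\dots,\gamma_5$ are approximately $0.729$, $0.776$, $0.805$ and $0.825$.

### 1.4. Thresholds Based on Stockout Probability

Arnosti and Ma end their paper with a conjecture about another way to choose a static threshold. We confirm it.

**Theorem 4.** *Let $D$ be the number of applicants who clear a static threshold, with random tie-breaking allowed. If $\mathbb P(D\ge k)=\mathbb P(\mathrm{Pois}(k)\ge k)$, then the threshold earns at least $\gamma_k$ times the prophet's value.*

### 1.5. Roadmap

Section 2 reviews earlier work. Sections 3 and 4 prove Theorems 2 and 3, and Section 5 discusses consequences and open problems. The Appendix contains the proofs of Theorems 1 and 4, Proposition 1, and the lemmas.

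## 2. Literature Review

### 2.1. Comparison to Existing Results

| | Static thresholds (tight) | Online policies, earlier work | This paper |
|---|---|---|---|
| $k=1$ | $1-1/e$ | $0.7226\ldots$ (tight) | |
| every $k\ge2$ | $\gamma_k$ | at least $\gamma_k$ | at least $\gamma_k+0.02(1-\gamma_k)$ |
| $k\to\infty$ | $1-\frac{0.399}{\sqrt k}$ | at least $1-\frac{0.399}{\sqrt k}$ | $1-\frac{c^*+o(1)}{\sqrt k}$ (tight) |

**A single item.** Esfandiari et al. (2017) introduced the problem and obtained $1-1/e$. Improvements include those of Azar et al. (2018), Correa et al. (2021) and Chen et al. (2025). A recent preprint of Singhal (2026) determines $\rho_1=0.7226\ldots$. Esfandiari and Hajiaghayi (2026) beat $1-1/e$ for all matroids, but their guarantee is below $\gamma_k$ when $k\ge2$.

**IID values with $k$ items.** Yan (2011) proved the guarantee $\gamma_k$. Jiang et al. (2022), Brustle et al. (2024) and Molina et al. (2024) obtain better numerical bounds for small $k$ from linear programs and differential equations. Kong and Murthy (2026) fix a distribution satisfying the extreme value condition and let $n$ grow, obtaining a loss of $O(\log k/k)$. This is consistent with Theorem 1, whose distribution depends on $n$ and $k$. We know of no earlier determination of the sharp worst-case constant for large $k$, even for IID values.

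**Multisecretary regret.** Kleinberg (2005) showed that the optimal loss is $\Theta(1/\sqrt k)$ when values are unknown. Arlotto and Gurvich (2019) and Besbes et al. (2025) study how additive regret depends on a known distribution. These works concern rates rather than sharp constants.

### 2.2. Related Techniques

Comparing a policy with the prophet at each value level is standard; see Correa et al. (2021) and Jiang et al. (2022). Brownian control approximations go back to Harrison (1988). The martingale bound in Appendix A is a form of information relaxation (Brown et al. 2010).

Lemma 4 combines the Poisson dynamic program of Gallego and van Ryzin (1994) with the argument of Ehsani et al. (2018) that deleting an applicant only helps later ones. In Theorem 4, the bound on utilization is essentially due to Chawla et al. (2024). Our proof of that theorem uses relative log-concavity, as in Whitt (1985).

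## 3. Proof of Theorem 2

We may assume that applicants arrive at independent uniform times in $[0,1]$, because a policy can generate such times itself. We may also assume $n\ge2k$, by simulating additional applicants of value zero. Ties between values are broken by independent uniform variables.

**Definition 1.** The *rank* $Q_i$ of applicant $i$ is the expected number of applicants who would beat $i$ in a fresh copy of the instance. For $q\in[0,n]$, let
$$p_i(q)=\mathbb P(Q_i\le q),\qquad N(q)=\#\{i:Q_i\le q\},\qquad g(q)=\mathbb E\min(N(q),k).$$
The *profile* $a(q)$ of a policy is the expected number of accepted applicants with rank at most $q$.

Ranks are independent, and $\sum_ip_i(q)=q$ by the probability integral transform. Put $\Lambda(\ell)=\sum_i\mathbb P(V_i>\ell)$. Almost surely, $V_i>\ell$ if and only if $Q_i\le\Lambda(\ell)$. Therefore
$$\text{policy's value}=\int_0^\infty a(\Lambda(\ell))\,d\ell,\qquad \mathcal{PHT}_k(\mathbf F)=\int_0^\infty g(\Lambda(\ell))\,d\ell. \tag{3}$$
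It suffices to compare $a(q)$ with $g(q)$ for each $q$. We may take $k$ larger than any fixed constant.

We use the mean central limit theorem of Goldstein (2010). For independent centered $X_i$ with total variance $\sigma^2$, it bounds the Wasserstein-1 distance between $\sum X_i/\sigma$ and $Z$ by $\sigma^{-3}\sum\mathbb E|X_i|^3$. Consequently, if $S$ is a centered sum of independent Bernoulli variables with variance $\sigma^2$, it can be coupled with a standard normal $G$ so that
$$\mathbb E|S-\sigma G|\le1. \tag{4}$$

### 3.1. The Policy

Set
$$m=\lceil k^{1/3}\rceil,\qquad w=\frac{k}{2m},\qquad p_i=p_i(k),\qquad s^2=\sum_ip_i(1-p_i)\le k.$$
Let $[y]_w$ be the projection of $y$ onto $[-w,w]$. Fix $u\in\mathcal U$ whose objective in (2) is within $1/k$ of $c^*$. Divide time into $m$ equal periods. Let $\bar u_j$ be the average of $u$ over period $j$, and let $\bar u_0=0$.

The policy builds a Brownian path from the demand it observes. Let $I_j$ be the set of applicants who arrive in period $j$, and put
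$$S_j=\sum_{i\in I_j}\big(\mathbf 1(Q_i\le k)-p_i\big),\qquad s_j^2=\sum_{i\in I_j}p_i(1-p_i).$$
For $j=1,\dots,m$, the policy does the following.

1. During period $j$, call an applicant *eligible* if their rank is at most $q_j=k-[s\bar u_{j-1}]_w$. Accept eligible applicants while items remain.
2. At the end of the period, draw $G_j$ given $S_j$, using the coupling (4) for the set $I_j$.
3. Extend $B$ over period $j$ with total increment $G_j/\sqrt m$, filling in the path with an independent Brownian bridge.

This is an online policy, because $\bar u_{j-1}$ is a function of the path already built. We continue to define eligibility after the items run out. Let $D$ be the total number of eligible applicants.

Condition on $\mathbf I=(I_1,\dots,I_m)$. The data of different periods, meaning ranks and Brownian increments, are then independent, and each $G_j$ is exactly standard normal. This has three consequences:

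- $B$ is a Brownian motion independent of $\mathbf I$.
- Given $\mathbf I$, the threshold $q_j$ is independent of the ranks in $I_j$.
- Given $\mathbf I$, the ranks and $B$, the order within each period is uniform.

### 3.2. Bounding Three Risks

The first risk is that a moving threshold excludes applicants whom the prophet accepts. Constraint (1) rules this out to leading order.

**Lemma 1.** *Let $|x|\le w$.*

(i) *We have $\big|g(k-x)-k+\mathbb E(x-sZ)^+\big|\le1+\sqrt w$.*

(ii) *The expected number of eligible applicants with rank at most $k-x$ is at least $k-\mathbb E(x-sZ)^+-k^{1/3}$.*

The second risk is that too many applicants are eligible. This is measured by the objective in (2).

**Lemma 2.** *We have $\mathbb E(D-k)^+\le c^*\sqrt k+O(k^{1/3})$. For each $i$, the same bound holds conditionally on $i\in I_m$.*

The third risk is that a few very valuable applicants bear the shortage. Random order prevents this.

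**Lemma 3.** *On the event $Q_i\le k-w$, the probability that $i$ is rejected given $Q_i$ is at most $c^*/\sqrt k+O(k^{-2/3})$.*

### 3.3. Completing the Proof

If $q\le k-w$, then Lemma 3 and $g(q)\le q$ give
$$a(q)\ge\big(1-c^*/\sqrt k-O(k^{-2/3})\big)\,g(q). \tag{5}$$

Exactly $(D-k)^+$ eligible applicants are rejected. For $|q-k|\le w$, Lemmas 1 and 2 therefore give
$$a(q)\ge g(q)-c^*\sqrt k-O(k^{1/3}). \tag{6}$$
Lemma 1(i) and the inequality $(y-w)^+\le y^2/(4w)$ show that $g(k+w)\ge k-O(k^{1/3})$. Since $a$ is nondecreasing and $g\le k$, bound (6) extends to all $q\ge k+w$.

Lemma 1(i) also gives $g(q)\ge k-O(k^{2/3})$ for $q\ge k-w$. So (6) implies (5) in this range as well. Theorem 2 now follows from (3) and Theorem 1. ∎

## 4. Proof of Theorem 3

We randomize between a static threshold and a policy designed for Poisson arrivals. The first is exact at rank $k$, and the second beats $\gamma_k$ at ranks away from $k$. Write $\delta=\delta_k$ and
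$$\delta'=\max\Big(\delta,\frac1{k+1}\Big),\qquad q_-=\frac{k}{1+\delta'},\qquad q_+=k(1+\delta).$$
We have $\delta'=\delta$ for $k\ge5$.

### 4.1. Two Policies

Let $Y_t$ be a Markov death process on $[0,1]$ with $Y_0=k$. It decreases by one at a measurable rate $r(t,Y_t)\in[0,2k]$, where $r(t,0)=0$. We call
$$A(q)=\mathbb E\int_0^1\min\big(q,r(t,Y_t)\big)\,dt$$
a *Poisson profile*. It is concave and nondecreasing, with $A(0)=0$.

**Lemma 4.** *For every instance and every Poisson profile, $\mathcal{ON}_k(\mathbf F)\ge\int_0^\infty A(\Lambda(\ell))\,d\ell$.*

Combining this with the static threshold at rank $k$ leaves only three inequalities to check.

**Lemma 5.** *We have $\rho_k\ge\rho$ whenever some Poisson profile $A$ and some $0\le\lambda\le\rho\le1$ satisfy*
$$\min\Big\{\lambda(1-\delta')+(1-\lambda)\frac{A(q_-)}{q_-},\ \ \lambda+(1-\lambda)\frac{A(k)}k,\ \ \lambda(1-\delta)+(1-\lambda)\frac{A(q_+)}k\Big\}\ge\rho. \tag{7}$$

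### 4.2. Completing the Proof

For $k\le5$, use rate $q_-$ until time $0.46$ and rate $q_+$ afterwards, as long as $Y_t>0$. Put
$$\Gamma(y)=k-\sum_{d<k}(k-d)\frac{e^{-y}y^d}{d!},\qquad y_1=0.46\,q_-,\qquad y_2=y_1+0.54\,q_+.$$
Since $\Gamma(y)=\mathbb E\min(\mathrm{Pois}(y),k)$, the profile is
$$A(q)=\min(1,q/q_-)\,\Gamma(y_1)+\min(1,q/q_+)\,\big(\Gamma(y_2)-\Gamma(y_1)\big).$$
The following values, rounded down, satisfy (7). In each row, $\rho>1-0.98\,\delta$.

| $k$ | $A(q_-)/q_-$ | $A(k)/k$ | $A(q_+)/k$ | $\lambda$ | $\rho$ |
|---|---|---|---|---|---|
| 2 | 0.7614 | 0.6530 | 0.7417 | 0.25 | 0.737 |
| 3 | 0.7983 | 0.7090 | 0.7879 | 0.26 | 0.784 |
| 4 | 0.8202 | 0.7448 | 0.8168 | 0.27 | 0.813 |
| 5 | 0.8367 | 0.7687 | 0.8357 | 0.28 | 0.832 |

For larger $k$, we use a rate that responds to the remaining supply.

**Lemma 6.** *For $k\ge6$, there is a Poisson profile with $A(q_-)\ge\kappa q_-$ and $A(q_+)\ge\kappa k$, where $\kappa=\gamma_k+0.03\,\delta$.*

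Since $k=\frac{1+\delta}{2+\delta}q_-+\frac1{2+\delta}q_+$, concavity gives
$$\frac{A(k)}k\ge\frac{2\kappa}{2+\delta}\ge\kappa-\frac\delta2.$$
With $\lambda=1/3$, each expression in (7) is at least $\gamma_k/3+2\kappa/3=1-0.98\,\delta$. ∎

## 5. Discussion

**Other models.** The instance in Theorem 1 is IID, so choosing the order does not help on it. Conversely, a decision-maker who controls the order can choose it at random. The optimal IID and free-order guarantees are therefore also $1-c^*/\sqrt k+O(k^{-2/3})$. For values in $[0,1]$, the worst-case additive regret over all $n$ and $\mathbf F$ is $c^*\sqrt k+O(k^{1/3})$.

**Limited information.** The policy in Theorem 2 depends on values only through ranks. Like the static thresholds of Arnosti and Ma, it can be run when only an increasing transformation of values is observed.

**Open questions.** We have not determined $\rho_k$ for any fixed $k\ge2$, and we do not expect the bounds in Theorem 3 to be close to tight. It also remains to find the order of the second term in Theorem 2, and to evaluate $c^*$ more precisely.

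## Appendix A. Proof of Theorem 1

For a random variable $\xi\in[0,1]$, let $\mathcal C(\xi)$ be the maximum of $\mathbb E[\xi Z]$ over all couplings. We have $\mathbb E[\xi Z]=\int_0^1\mathbb E[Z\,\mathbf 1(\xi>\ell)]\,d\ell$, and the comonotone coupling maximizes every integrand. Hence
$$\mathcal C(\xi)=\int_0^1\varphi\big(\Phi^{-1}(\mathbb P(\xi\le\ell))\big)\,d\ell. \tag{8}$$
By Cauchy–Schwarz, $|\mathcal C(\xi)-\mathcal C(\xi')|\le\|\xi-\xi'\|_2$. Let $T$ be uniform on $[0,1]$ and independent of $B$.

**Lemma 7.** *There is a martingale $P_t\in[0,1]$ in the filtration of $B$ such that $\mathbb E[P_1B_1]-\mathcal C(P_T)\ge c^*$.*

*Proof.* The objective in (2) is the maximum of $\mathbb E[P_1(B_1-\int u_t\,dt)]$ over $B$-measurable $P_1\in[0,1]$. These $P_1$ form a weakly compact convex subset of $L^2$, and $\mathcal U$ is convex. The expression is affine and continuous in each argument. The minimax theorem of Sion (1958) thus gives one $P_1$ such that
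$$\mathbb E[P_1B_1]-\mathbb E\int_0^1P_tu_t\,dt\ge c^*\quad\text{for all }u\in\mathcal U,$$
where $P_t$ is the conditional expectation of $P_1$ at time $t$.

Couple a copy $\xi$ of $P_T$ comonotonically with $Z$, and let $\psi(\xi)=\mathbb E[Z\mid\xi]$. By Jensen's inequality, $u_t=\psi(P_t)$ belongs to $\mathcal U$. For this choice, $\mathbb E\int P_tu_t\,dt=\mathbb E[\xi Z]=\mathcal C(P_T)$. ∎

**The instance.** Take $m$ and $w$ as in Section 3.1. Put $n=2km$ and $\bar x=w/\sqrt k$. Let $\xi=P_{\lceil mT\rceil/m}$. Orthogonality of martingale increments gives $\|\xi-P_T\|_2^2\le1/m$. For $0\le\ell<1$, define
$$\beta_\ell=\mathbb P(\xi\le\ell),\qquad x_\ell=[\Phi^{-1}(\beta_\ell)]_{\bar x},\qquad \Lambda(\ell)=k-\sqrt k\,x_\ell.$$
The function $\Lambda$ is nonincreasing and right-continuous, with values in $[k-w,k+w]$. Let the $n$ values be IID on $[0,1]$ with $\mathbb P(V_i>\ell)=\Lambda(\ell)/n$. Their ranks are IID uniform on $[0,n]$, and $s^2=k(1-k/n)$.

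**The prophet's value.** By (3), Lemma 1(i) and $s\le\sqrt k$,
$$\mathcal{PHT}_k(\mathbf F)\ge k-\sqrt k\int_0^1\mathbb E(x_\ell-Z)^+\,d\ell-O(k^{1/3}). \tag{9}$$

**The online value.** Split the arrival sequence into $m$ consecutive groups of $2k$ applicants. Let $N_j(q)$ count the ranks at most $q$ in group $j$, and write $N_j=N_j(k)$. Build $B$ from these counts as in Section 3.1. By (4),
$$\mathbb E\Big|\sum_jN_j-k-\sqrt k\,B_1\Big|\le m+\sqrt k-s=O(k^{1/3}). \tag{10}$$
Future increments of $B$ are independent of the first $j$ groups. So the conditional expectation of $P_1$, given those groups, the policy's randomness and the path so far, is $P_{j/m}$.

Fix a policy, and let $\chi_i$ indicate that $i$ is accepted. Since $\sum_i\chi_i\le k$,
$$\sum_iV_i\chi_i\le kP_1+\sum_i(V_i-P_1)\chi_i.$$
Take expectations, replacing $P_1$ by $P_{j/m}$ for applicants in group $j$. Then bound $(V_i-P_{j/m})\chi_i$ by $(V_i-P_{j/m})^+$. This gives
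$$\mathcal{ON}_k(\mathbf F)\le k\,\mathbb EP_1+\int_0^1\sum_j\mathbb E\big[N_j(\Lambda(\ell))\,\mathbf 1(P_{j/m}\le\ell)\big]\,d\ell. \tag{11}$$

Given $B$ and all the $N_j$, ranks below $k$ are uniform on $[0,k]$ and the others are uniform on $[k,n]$. For $|q-k|\le w$, the conditional mean of $N_j(q)$ is therefore
$$N_j+\frac{q-k}m+\theta\Big(N_j-\frac km\Big),$$
where $\theta=(q-k)/k$ if $q\le k$, and $\theta=-(q-k)/(n-k)$ otherwise. In both cases $|\theta|\le1/(2m)$. We substitute the three terms into the integral in (11).

- The first contributes $\sum_j\mathbb E[N_j(1-P_{j/m})]=\mathbb E[(1-P_1)\sum_jN_j]$. By (10), this equals $k-k\,\mathbb EP_1-\sqrt k\,\mathbb E[P_1B_1]+O(k^{1/3})$.
- The second contributes $-\sqrt k\int_0^1x_\ell\beta_\ell\,d\ell$.
- The third contributes at most $\sqrt{k/m}\le k^{1/3}$.

Subtracting the resulting bound from (9) yields
$$\mathcal{PHT}_k-\mathcal{ON}_k\ge\sqrt k\Big(\mathbb E[P_1B_1]-\int_0^1\big(\mathbb E(x_\ell-Z)^+-x_\ell\beta_\ell\big)\,d\ell\Big)-O(k^{1/3}).$$
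The integrand is $\varphi(x_\ell)+x_\ell(\Phi(x_\ell)-\beta_\ell)$. It equals $\varphi(\Phi^{-1}(\beta_\ell))$ when the projection defining $x_\ell$ is inactive, and is at most $\varphi(\bar x)$ otherwise. By (8), the integral is at most
$$\mathcal C(\xi)+\varphi(\bar x)\le\mathcal C(P_T)+m^{-1/2}+\varphi(\bar x)=\mathcal C(P_T)+O(k^{-1/6}).$$
Lemma 7 completes the proof. ∎

## Appendix B. Proofs for Theorem 2

Jensen's inequality and (1) give
$$\frac1m\sum_{j=1}^m\mathbb E\,\phi(\bar u_j)\le\mathbb E\,\phi(Z)\quad\text{for convex }\phi. \tag{12}$$
In particular, $\mathbb E\bar u_m^2\le m$, and so $\frac sm\mathbb E|\bar u_m|\le k^{1/3}$.

### B.1. Proof of Lemma 1

The variable $N(k-x)-N(k)+x$ has mean zero and variance at most $|x|\le w$. By (4), $N(k)$ can be coupled to lie within $L^1$ distance one of $k+sZ$. Part (i) follows because $\min(\cdot,k)$ is 1-Lipschitz and $\min(k+sZ-x,k)=k-(x-sZ)^+$.

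For (ii), the independence properties in Section 3.1 show that the expected count equals
$$\frac1m\sum_j\sum_i\mathbb E\,p_i\big(\min(k-x,q_j)\big)=k-\frac1m\sum_{j=1}^m\mathbb E\max\big(x,[s\bar u_{j-1}]_w\big).$$
Since $x\ge-w$, removing the projection can only increase each maximum. Replacing $\bar u_0$ by $\bar u_m$ changes the average by at most $k^{1/3}$. By (12), the new average is at most $\mathbb E\max(x,sZ)=\mathbb E(x-sZ)^+$. ∎

### B.2. Proof of Lemma 2

Put $d_{ij}=p_i(q_j)-p_i$ and $e_i=p_i(k+w)-p_i(k-w)$. Then $|d_{ij}|\le e_i\le1$ and $\sum_ie_i=2w$. We have the identity
$$D-k=s\Big(B_1-\int_0^1u_t\,dt\Big)+E_1+\dots+E_5,$$
where
$$
\begin{aligned}
E_1&=\sum_j(S_j-s_jG_j), &
E_2&=\sum_j\Big(s_j-\frac s{\sqrt m}\Big)G_j,\\
E_3&=\sum_j\sum_{i\in I_j}\big(\mathbf 1(Q_i\le q_j)-\mathbf 1(Q_i\le k)-d_{ij}\big), &
E_4&=\sum_j\sum_{i\in I_j}d_{ij}-\frac1m\sum_j(q_j-k),\\
E_5&=\frac1m\sum_{j<m}\big(s\bar u_j-[s\bar u_j]_w\big)+\frac sm\bar u_m.
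\end{aligned}
$$
The positive part of the leading term has expectation at most $s(c^*+1/k)$. We bound the errors in turn.

1. By (4), $\mathbb E[|E_1|\mid\mathbf I]\le m$.
2. We have $\mathbb E[|E_2|\mid\mathbf I]\le\sum_j|s_j-s/\sqrt m|$. The variable $s_j^2$ has mean $s^2/m$ and variance at most $s^2/(4m)$. If $s>0$, then $|s_j-s/\sqrt m|\le|s_j^2-s^2/m|\sqrt m/s$, so each summand has expectation at most $1/2$. If $s=0$, each summand vanishes.
3. Given $\mathbf I$, the inner sums in $E_3$ are martingale differences. Their conditional variances are at most $\sum_{i\in I_j}e_i$. Hence $\mathbb E[E_3^2\mid\mathbf I]\le2w$.
4. Given $B$, the applicants' periods are independent and uniform. So $E_4$ is a centered sum of independent terms, and $\mathbb E[E_4^2\mid B]\le\sum_ie_i^2\le2w$.
5. By (12) and $(|y|-w)^+\le y^2/(4w)$, we have $\mathbb E|E_5|\le s^2/(4w)+k^{1/3}$.

Each error is thus $O(k^{1/3})$ in $L^1$.

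Now condition on $i\in I_m$. The law of $B$ is unchanged, so the leading term and $E_5$ are unaffected. Bounds 1 and 3 hold for every $\mathbf I$. Finally, moving one applicant to another period changes $\sum_j|s_j-s/\sqrt m|$ by at most one, and for fixed $B$ it changes $E_4$ by at most one. Bounds 2 and 4 therefore increase by at most one. ∎

### B.3. Proof of Lemma 3

Applicant $i$ is eligible in every period. Let $M$ count the other applicants who arrive before period $m$ with rank at most $k+w$. Let $M'$ count the other applicants who arrive in period $m$ with rank at most $k-w$. Each count is a sum of independent Bernoulli variables, independent of the rank and arrival time of $i$.

We have $\mathbb EM\le(1-1/m)(k+w)\le k-w$. Bernstein's inequality gives $\mathbb P(M\ge k)\le e^{-w^2/(2k)}=O(1/k)$.

Also, $\mathbb EM'\ge(k-w-1)/m$ and $\mathrm{Var}(M')\le k/m$. Put $\mu=(k-w-1)/m-\sqrt k$. Chebyshev's inequality gives $\mathbb P(M'<\mu)\le1/m$.

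Suppose $M<k$. If $i\notin I_m$, then $i$ is accepted. If $i\in I_m$, then all $(D-k)^+$ rejected eligible applicants belong to period $m$. That period has at least $M'$ eligible applicants, and they arrive in uniform order. Therefore
$$\mathbb P(i\text{ rejected}\mid Q_i)\le O(1/k)+\frac1m\Big(\frac1m+\frac{\mathbb E[(D-k)^+\mid i\in I_m,\,Q_i]}{\mu}\Big).$$
When $i\in I_m$, the rank $Q_i$ affects no threshold, so it changes $D$ by at most one. Now apply Lemma 2 and $m\mu=k(1-O(k^{-1/6}))$. ∎

## Appendix C. Proofs for Theorem 3

### C.1. Proof of Lemma 4

Let $H(z)=\sum_i\mathbb E(V_i-z)^+$, a nonincreasing Lipschitz function. Define $W_0=0$ and, for $1\le j\le k$,
$$-W_j'(t)=H(\Delta_j(t)),\qquad W_j(1)=0,\qquad \Delta_j=W_j-W_{j-1}.$$
Set $\Delta_0=\infty$ and $H(\infty)=0$.

We first show by induction that $\Delta_j\ge\Delta_{j+1}$. We have
$$-(\Delta_j-\Delta_{j+1})'=\big[H(\Delta_j)-H(\Delta_{j+1})\big]+\big[H(\Delta_j)-H(\Delta_{j-1})\big].$$
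The second bracket is nonnegative by induction. The first is nonnegative whenever $\Delta_j\le\Delta_{j+1}$. The difference starts at zero at time one, so it cannot become negative as time runs backward.

Consider the policy that, with $j$ items left at time $t$, accepts a value above $\Delta_j(t)$. Let $J_t$ be its remaining supply, and let $T_i$ be the arrival time of $i$. Following $W_{J_t}(t)$ from time zero to time one shows that the total accepted value equals
$$W_k(0)+\sum_i\big(V_i-\Delta_{J_{T_i-}}(T_i)\big)^+-\int_0^1H(\Delta_{J_t}(t))\,dt. \tag{13}$$

Let $J^{-i}$ be the supply process when $i$ is deleted. It is independent of $(T_i,V_i)$, and agrees with $J$ before $T_i$. Both processes move by unit steps, and they treat other applicants identically whenever they coincide. Hence $J_t^{-i}\ge J_t$, and $\Delta_{J_t^{-i}}(t)\le\Delta_{J_t}(t)$. The sum in (13) thus has expectation at least that of the integral, which gives $\mathcal{ON}_k(\mathbf F)\ge W_k(0)$.

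Finally, let $R(r)=\mathbb E\sum_iV_i\mathbf 1(Q_i\le r)=\int_0^\infty\min(r,\Lambda(\ell))\,d\ell$. Then $H(z)+rz\ge R(r)$. Dynkin's formula for $W_{Y_t}(t)$ gives
$$W_k(0)=\mathbb E\int_0^1\mathbf 1(Y_t>0)\big[H(\Delta_{Y_t}(t))+r(t,Y_t)\Delta_{Y_t}(t)\big]dt\ge\mathbb E\int_0^1R(r(t,Y_t))\,dt.$$
The last expression is $\int_0^\infty A(\Lambda(\ell))\,d\ell$. ∎

### C.2. Proof of Lemma 5

Let $a$ be the profile of the static threshold at rank $k$. We use two facts about $N(k)$, a sum of independent Bernoulli variables with mean $k$.

- It is dominated by $\mathrm{Pois}(k)$ in convex order, so $g(k)\ge(1-\delta)k$.
- By Lemmas 5 and 6 of Arnosti and Ma (2023), $\mathbb E\,\mathsf{AR}_k(N(k))\ge\min(\gamma_k,\frac k{k+1})=1-\delta'$.

For $q\ge k$ we have $a(q)=g(k)$, so $g(q)-a(q)\le\min(q-k,\delta k)$.

Now let $q\le k$. An eligible applicant facing $d$ eligible rivals is accepted with probability $\mathsf{AR}_k(d)$. Since $d\le N(k)$, we get $a(q)\ge(1-\delta')q$. We also have $a(q)\ge g(k)-(k-q)$. Together these give $g(q)-a(q)\le\min(k-q,\delta'q)$.

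Let $e(q)$ denote these upper bounds on $g(q)-a(q)$, and let $h(q)=\min(q,k)\ge g(q)$. The function
$$\Psi=\lambda(h-e)+(1-\lambda)A-\rho h$$
is concave on each of $[0,q_-]$, $[q_-,k]$ and $[k,q_+]$, and is nondecreasing afterwards. It vanishes at zero. By (7), it is nonnegative at $q_-$, $k$ and $q_+$, so it is nonnegative everywhere. Consequently,
$$\lambda a+(1-\lambda)A-\rho g\ge\Psi+(\rho-\lambda)(h-g)\ge0.$$
Integrate using (3) and Lemma 4. ∎

### C.3. Proof of Lemma 6

Let $X\sim\mathrm{Pois}(k)$ and $\pi_d=\mathbb P(X=d)$. Then $\pi_d\le\pi_{k-1}=\pi_k=\delta$ for all $d$. Put
$$L_d=\mathbb P(X<d),\qquad R_d=\mathbb P(X\ge d),\qquad \alpha=L_k,\qquad \beta=R_k.$$

**Poisson estimates.** The quantity $\int_k^{k+1}e^{-y}y^k/k!\,dy$ lies between $\delta_{k+1}$ and $\delta_k$. It equals $\mathbb P(\mathrm{Pois}(k)\le k)-\mathbb P(\mathrm{Pois}(k+1)\le k)$. Hence $\alpha$ increases with $k$, while $\delta$ and $\alpha+\delta$ decrease. Both $\alpha$ and $\alpha+\delta$ tend to $1/2$. Evaluating at $k=6$ and using Stirling's bound, we get for all $k\ge6$
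$$0.4456\le\alpha\le\tfrac12\le\beta\le\tfrac12+\delta,\qquad \delta\le0.1607,\qquad k\delta^2\le\frac1{2\pi}. \tag{14}$$

**A more concentrated demand.** Define
$$f(d)=\begin{cases}1+\frac25(L_d+L_{d+1}-\alpha),&d<k,\\ 1+\frac25(R_d+R_{d+1}-\beta),&d\ge k.\end{cases}$$
By telescoping, $\pi_df(d)$ is the law of a random variable $X'$ with
$$\mathbb P(X'<d)=L_d-\tfrac25L_d(\alpha-L_d)\ \ (d\le k),\qquad \mathbb P(X'\ge d)=R_d-\tfrac25R_d(\beta-R_d)\ \ (d\ge k).$$

We claim that $f(d+1)/f(d)$ always lies in $[1/(1+\delta),\,1+\delta]$.

- For $d<k$, we have $f(d)\ge4/5$. The increment $f(d+1)-f(d)$ is $\frac25(\pi_d+\pi_{d+1})$ if $d\le k-2$, and $\frac25(\beta-\alpha)$ if $d=k-1$. Both lie in $[0,\frac45\delta]$.
- For $d\ge k$, put $y=\delta-\pi_{d+1}\ge0$. Then $f(d+1)\ge\frac45-\frac25y$, and $0\le f(d)-f(d+1)\le\frac45\delta-\frac25y\le\delta f(d+1)$.

Place $X'$ independent uniform points in $[0,1]$, and let $C_t$ count those up to time $t$. This is a Poisson process of rate $k$ reweighted by $f(C_1)$. It is therefore Markov, with rate
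$$k\,\frac{\mathbb Ef\big(c+1+\mathrm{Pois}(k(1-t))\big)}{\mathbb Ef\big(c+\mathrm{Pois}(k(1-t))\big)}\in[q_-,q_+]$$
in state $c$ at time $t$. Take $Y_t=(k-C_t)^+$. Given $X'$, the expected time for which $Y_t>0$ is $\mathsf{AR}_k(X')$. Thus
$$A(q_-)=q_-\,\mathbb E\,\mathsf{AR}_k(X'),\qquad A(q_+)=k\,\mathbb E\,\mathsf{UT}_k(X').$$

**The gain.** Summation by parts gives
$$\mathbb E\,\mathsf{UT}_k(X')-\gamma_k=\frac2{5k}\sum_{d\le k}L_d(\alpha-L_d),\qquad \mathbb E\,\mathsf{AR}_k(X')-\gamma_k=\frac25\sum_{d>k}\frac{k\,R_d(\beta-R_d)}{d(d+1)}.$$
On an interval of length $h$, the trapezoid rule underestimates the integral of $y(\alpha-y)$ by exactly $h^3/6$. Apply this to the partition of $[0,\alpha]$ by the $L_d$, and likewise to the partition of $[0,\beta]$ by the $R_d$. We obtain
$$\frac{\alpha(\alpha^2-\delta^2)}6\le\delta\sum_{d\le k}L_d(\alpha-L_d),\qquad \frac{\beta(\beta^2-\delta^2)}6\le\sum_{d>k}\frac{\pi_{d-1}+\pi_d}2\,R_d(\beta-R_d).$$
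For $d>k$, repeated use of $d\pi_d=k\pi_{d-1}$ gives
$$\frac{d(d+1)}k(\pi_{d-1}+\pi_d)=k\pi_{d-3}+\Big(k+4+\frac2{d-1}\Big)\pi_{d-2}+2\pi_{d-1}\le2\Big(k+3+\frac1k\Big)\delta.$$
For $k\ge6$, we have $k+3+1/k\le1.53k$. By (14), both $\alpha(\alpha^2-\delta^2)$ and $\beta(\beta^2-\delta^2)/1.53$ exceed $0.073$. Each of the two gains is therefore at least
$$\frac25\cdot\frac{0.073}{6k\delta}\ge\frac{2\pi}{15}\cdot0.073\,\delta>0.03\,\delta.\qquad∎$$

## Appendix D. Proofs of Theorem 4 and Proposition 1

*Proof of Theorem 4.* Lemma 1 of Arnosti and Ma (2023) states that a static threshold earns at least $\min\{\mathbb E\,\mathsf{UT}_k(D),\mathbb E\,\mathsf{AR}_k(D)\}$ times the prophet's value. We show that both expectations are at least $\gamma_k$.

Let $h_d=\mathbb P(D=d)$, and let $\pi_d$ be the Poisson probabilities with mean $k$. The support of $h$ is an interval, and its generating polynomial has only real roots. By Newton's inequalities, $d!\,h_d$ is log-concave, and hence so is $h_d/\pi_d$. The set $\{d:h_d\ge\pi_d\}$ is therefore an interval.

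By hypothesis, $h-\pi$ sums to zero on each of $\{d<k\}$ and $\{d\ge k\}$. So this interval meets both sets, and contains $k-1$ and $k$. On $\{d<k\}$, the difference $h-\pi$ can change sign only from negative to nonnegative. On $\{d\ge k\}$, it can change sign only from nonnegative to negative.

Each of $\mathsf{UT}_k$ and $\mathsf{AR}_k$ is nondecreasing on the first set and nonincreasing on the second. Its expectation under $h$ is thus at least its expectation under $\pi$, which is $\gamma_k$. ∎

*Proof of Proposition 1.* For the upper bound, define $\sigma_t\in[0,1/2)$ by
$$t=-\sigma_t-\tfrac12\log(1-2\sigma_t),$$
so that $(\sigma_t^2)'=1-2\sigma_t$. As $\sigma_t\sim\sqrt t$ near zero, $1/\sigma_t$ is integrable. Let $X_0=0$ and $dX_t=dB_t-(X_t/\sigma_t)\,dt$.

The process $X$ is centered Gaussian. Its variance solves $v'=1-2v/\sigma_t$ with $v(0)=0$, and so equals $\sigma_t^2$. Thus $u_t=X_t/\sigma_t$ is standard normal for every $t>0$, and $u\in\mathcal U$. Its objective is $\mathbb EX_1^+=\sigma_1/\sqrt{2\pi}$. Since $-0.474-\frac12\log0.052>1$, we have $\sigma_1<0.474$.

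For the lower bound, we use the formula of Boué and Dupuis (1998). For bounded measurable $f$ and progressively measurable, square-integrable $u$, it implies
$$-\log\mathbb Ee^{-f(B_1)}\le\mathbb E\Big[f\Big(B_1-\int_0^1u_t\,dt\Big)+\frac12\int_0^1u_t^2\,dt\Big].$$
Take $u\in\mathcal U$ and $f(y)=\min(b|y|,K)$, and let $K\to\infty$. Since $\mathbb Ee^{-b|Z|}=2e^{b^2/2}\Phi(-b)$, we obtain
$$2b\,c^*\ge-\log\big(2e^{b^2/2}\Phi(-b)\big)-\tfrac12.$$
At $b=2.7$, the argument of the logarithm is less than $0.26546$. This gives $c^*>0.153$. ∎
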